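\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cost}{\mathrm{cost}}

\title{Approximating Projection Games to Within $N^{3/16}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give deterministic polynomial-time algorithms for projection games (\textsc{Label Cover}) and related problems. For $n$ vertices, alphabets of size $k$ and $N=nk$, we obtain:
\begin{enumerate}
\item An $O(N^{3/16})$-approximation for satisfiable projection games. This improves on the ratio $O(N^{1/4})$ of Manurangsi and Moshkovitz~\cite{MM} and on the later ratio of about $N^{0.233}$ of Chlamt\'a\v{c}, Manurangsi, Moshkovitz and Vijayaraghavan~\cite{CMMV}.
\item An $O(N^{3/16+3\eta})$-approximation for projection games in which all but an $\eta\le 1/4$ fraction of the edges can be satisfied.
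\item An $O(N^{3/10})$-approximation for satisfiable instances with arbitrary binary constraints, improving on the exponent $1/3$ of Charikar, Hajiaghayi and Karloff~\cite{CHK} for such instances.
\end{enumerate}
\end{abstract}

\section{Introduction}

We study the following problem, called the projection games problem or \textsc{Label Cover}.

\textsc{Input:} A bipartite graph $G=(A,B,E)$, label sets $\Sigma_A$ and $\Sigma_B$, and a map $\pi_e:\Sigma_A\to\Sigma_B$ for every $e\in E$.

\textsc{Goal:} Give each $a\in A$ a label $\varphi(a)\in\Sigma_A$ and each $b\in B$ a label $\varphi(b)\in\Sigma_B$ so as to satisfy as many edges as possible. An edge $e=(a,b)$ is satisfied when $\pi_e(\varphi(a))=\varphi(b)$.

\medskip
We call an instance \emph{satisfiable} if some labeling satisfies every edge, and \emph{$\eta$-nearly satisfiable} if some labeling violates at most an $\eta$ fraction of the edges. Its size is measured by $N=nk$, where $n$ is the number of vertices and $k$ is the size of the larger alphabet.

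Satisfiable projection games are the usual source of hardness of approximation results. The Projection Games Conjecture~\cite{M} predicts that they are NP-hard to approximate within $N^c$ for some constant $c>0$. An algorithm for the problem bounds the possible values of $c$, and so bounds the hardness that reductions from it can give. We address three questions:
\begin{enumerate}
\item How large can the exponent $c$ be?
\item Do the algorithms survive when a small fraction of the edges cannot be satisfied?
\item What can be achieved without the projection property?
\end{enumerate}

\section{Our Results}

\subsection{A Better Exponent for Satisfiable Games}

Peleg~\cite{Pel} obtained the ratio $O(N^{1/2})$, and Charikar, Hajiaghayi and Karloff~\cite{CHK} lowered it to $O(N^{1/3})$. For satisfiable projection games, Manurangsi and Moshkovitz~\cite{MM} reached $O(N^{1/4})$. Chlamt\'a\v{c}, Manurangsi, Moshkovitz and Vijayaraghavan~\cite{CMMV} then reached roughly $N^{0.233}$, which to our knowledge is the best previous worst-case bound. They also proposed $3-2\sqrt2\approx0.1716$, the \emph{log-density threshold}, as the true exponent, and they approached it on random or expanding graphs. We obtain the exponent $3/16=0.1875$ on every graph.

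\begin{theorem}\label{t:main}
A deterministic polynomial-time algorithm finds, in any satisfiable projection game, a labeling that satisfies a fraction at least $\frac18(|A||\Sigma_A|)^{-3/16}\ge\frac18N^{-3/16}$ of the edges.
\end{theorem}

This closes about three quarters of the gap between $0.233$ and the log-density threshold. We do not reach the threshold itself. The running time is $N^{O(L)}$, where $L$ is the level of a Sherali--Adams relaxation~\cite{SA}. In Theorem~\ref{t:main}, $L$ is an absolute constant, but a huge one. Level $L=4$ already gives the exponent $2/9<0.223$ (Proposition~\ref{p:warm}).

The algorithm divides the graph into clusters and rounds each cluster after conditioning on the labels of a few vertices. Several ingredients come from earlier work. Dividing the graph and guessing a label in each part appears in~\cite{MM}. Choosing the guessed vertices as leaves of a tree, grown by ``hair'' and ``backbone'' steps, is the method of Bhaskara et al.~\cite{BCCFV}, brought to \textsc{Label Cover} in~\cite{CMMV}. Analyzing conditioning by entropy follows~\cite{BRS,RT}, and Manurangsi and Raghavendra~\cite{MR} showed that independent rounding remains useful when the correlation is large. Our clustering is a deterministic form of Kleinberg--Tardos rounding~\cite{KT}. We bound its loss by an internal information cost~\cite{BBCR}, in the spirit of~\cite{BW,KLLRX}.

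The new step is the choice of the vertices to condition on. We measure both the expansion of the graph and the uncertainty about labels in bits, so that all the tradeoffs become linear. We then take rules for choosing these vertices that are optimal for two linear objectives, and compose them. If the algorithm did badly, the composed rules would beat the optimal ones.

\subsection{Nearly Satisfiable Games}

The algorithm of~\cite{MM} discards labels that conflict with a guess, which relies on every edge being satisfiable. Entropy is less sensitive to a few violated edges, and our algorithm needs no change to handle them.

\begin{theorem}\label{t:near}
For $0\le\eta\le1/4$, the algorithm of Theorem~\ref{t:main} satisfies an $\Omega(N^{-3/16-3\eta})$ fraction of the edges of any $\eta$-nearly satisfiable projection game.
\end{theorem}

\subsection{Arbitrary Constraints}

In \textsc{Max 2-CSP}, the graph need not be bipartite and each edge carries an arbitrary set of allowed label pairs. The ratio $O(N^{1/3})$ of~\cite{CHK} holds in this generality. Exponents close to $1/4$ were obtained in a semi-random model~\cite{CMMV}, but we know of no earlier worst-case improvement on $1/3$, even for satisfiable instances.

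\begin{theorem}\label{t:csp}
A deterministic polynomial-time algorithm finds, in any satisfiable instance of \textsc{Max 2-CSP}, a labeling that satisfies a fraction at least $\frac18N^{-3/10}$ of the edges.
\end{theorem}

\section{Conventions}

Graphs are simple and have no isolated vertices, $V$ is the vertex set, and logarithms are to base $2$. We use the following notation.
\begin{itemize}
\item $H$ and $I$ denote entropy and mutual information of random \emph{vertices} and random sets of vertices. If $Z_1-Z_2-Z_3$ is a Markov chain, then
\begin{equation}\label{e:markov}
I(Z_1;Z_2\mid Z_3)=I(Z_1;Z_2)-I(Z_1;Z_3).
\end{equation}
\item Unless stated otherwise, $(a,b)$ is a uniformly random edge and $a'$ is an independently chosen uniform neighbor of $b$. Then $(a,b,a')$ and $(a',b,a)$ have the same law. Put $\nu=H(a)\le\log|A|$ and $w=I(a;a')$.
\item A \emph{level-$L$ solution} consists of a distribution $\mu_W$ on labelings of $W$ for each $W\subseteq V$ with $|W|\le L$, such that the marginals agree on common vertices. We write $X_v$ for the random label of $v$, and $X_W$ for the labels of $W$. The \emph{value} of the solution is the average over the edges of the probability that the edge is satisfied. A solution of maximum value is found by linear programming in time $N^{O(L)}$, and its value is at least that of any labeling.
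\item For a fixed vertex $v$ and a fixed set $W$, $\cH(v\mid W)$ is the entropy of the \emph{label} $X_v$ given $X_W$. We omit braces around single vertices. When $v$ and $W$ are random, $\Ex\,\cH(v\mid W)$ is the average of this number. Put $\kappa=\Ex\,\cH(a)\le\log|\Sigma_A|$.
\end{itemize}
Any entropy inequality that involves at most $L$ vertices holds for $\cH$, since their labels have a joint distribution. In particular,
\begin{equation}\label{e:tri}
\cH(v\mid W\cup W')\le\cH(v'\mid W)+\cH(v\mid W'\cup v').
\end{equation}
If a solution to a projection game has value $1$, then
\begin{equation}\label{e:proj}
\cH(b\mid a)=0\qquad\text{for every edge }(a,b).
\end{equation}

\section{Polynomial-time Approximation for Satisfiable Projection Games}\label{s:main}

This section proves Theorem~\ref{t:main}. The algorithm is as follows.
\begin{enumerate}
\item Compute a level-$L$ solution of maximum value.
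\item For $t\subseteq V$ with $|t|\le L-2$, consider this random labeling: draw $X_t$ from $\mu_t$, and then let every vertex $v$ independently draw a label from the law of $X_v$ given $X_t$. For each edge $e$, compute the probability $c_{e,t}$ that $e$ is satisfied.
\item By linear programming, find for each $v\in V$ a probability distribution $\lambda_v$ on these sets $t$, so as to maximize
\[
\val(\lambda)=\frac1{|E|}\sum_{e=(a,b)}\sum_t\min\{\lambda_a(t),\lambda_b(t)\}\,c_{e,t}.
\]
\item Convert $\lambda$ to a labeling using Lemma~\ref{l:round}.
\end{enumerate}
Step 3 finds the best fractional clustering, so the analysis only has to show that a good one exists. It has four parts, which we outline before giving the details.
\begin{enumerate}
\item {\bf Condition and cluster.} Any random set of at most $L-2$ vertices, correlated with a random edge, gives a clustering. If $r$ is the least cost of such a set, the algorithm satisfies a $2^{-r}/8$ fraction of the edges.
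\item {\bf Look at two consecutive edges.} A set chosen near $a$ can serve the edge $(a,b)$ or the edge $(a',b)$. One of these is cheap unless the graph expands or the label of $b$ stays uncertain.
\item {\bf Ask a neighbor.} A set chosen near $a'$ tells us about the label of $b$, and hence about the label of $a$. Adding it lowers the label entropy, but makes the clusters smaller.
\item {\bf Walk inside a cluster.} When the label of $b$ almost determines the label of $a$, one further guess can be propagated along a short walk.
\end{enumerate}
A weighted sum of the resulting inequalities bounds $r$.

\subsubsection{Condition and Cluster.}
We first show how to carry out Step 4.

\begin{lemma}\label{l:round}
Given $\lambda$, one can find in deterministic polynomial time a labeling that satisfies at least a $\val(\lambda)/2$ fraction of the edges.
\end{lemma}

\begin{proof}
Write $m_{e,t}=\min\{\lambda_a(t),\lambda_b(t)\}$ for $e=(a,b)$. For each $t$, find a labeling $\varphi_t$ of $V$ whose satisfied edges have total $m_{\cdot,t}$-weight at least $\sum_em_{e,t}c_{e,t}$. To do this, try every value of $X_t$ and fix the independent labels by the method of conditional expectations. Give $e$ the weight $\omega_e=\sum_t m_{e,t}\mathbf 1[\varphi_t\text{ satisfies }e]$, and let $\omega(W)$ be the total weight of the edges inside $W$. Then $\omega(V)\ge|E|\val(\lambda)$.

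Let $W$ be the set of vertices not yet labeled, initially $V$, and suppose that $\omega(W)>0$. For a set $t$ and $\theta\in(0,1]$, let $C=\{v\in W:\lambda_v(t)\ge\theta\}$. The \emph{gain} of $(t,\theta)$ is the number of edges inside $C$ that $\varphi_t$ satisfies, and its \emph{loss} is $\omega(W)-\omega(W\setminus C)$. We have
\[
\sum_t\int_0^1\text{gain}\;d\theta=\omega(W),\qquad
\sum_t\int_0^1\text{loss}\;d\theta\le2\omega(W).
\]
The second bound holds because $\sum_t\int_0^1\mathbf 1[v\in C]\,d\theta=1$ for each $v\in W$, and an edge is lost only if one of its two endpoints is in $C$. Hence some pair has positive gain and loss at most twice its gain. There are polynomially many pairs $(t,C)$, so we can find one. Label $C$ by $\varphi_t$, remove it from $W$, and repeat.

Once $\omega(W)=0$, label the remaining vertices arbitrarily. The losses add up to $\omega(V)$, so the gains add up to at least $\omega(V)/2$. \qed
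\end{proof}

A \emph{hint} is a random set $T$ of at most $L-2$ vertices, jointly distributed in any way with the uniform edge $(a,b)$. Define
\[
\cost(T)=I(T;a\mid b)+I(T;b\mid a)+\Ex\,\cH(b\mid T),
\]
and let $r$ be the infimum of the costs of all hints.

\begin{lemma}\label{l:cost}
If the solution of Step 1 has value at least $1-\eta>0$, then the optimum in Step 3 is at least $(1-\eta)\,2^{-(r+2)/(1-\eta)}$.
\end{lemma}

\begin{proof}
Fix a hint $T$. Let $P_e$ be its law given the edge $e$, and let $\lambda_v$ be its law given that $v$ is an endpoint of the random edge. For the random edge $e=(a,b)$, put $\alpha=P_e(T)/\lambda_a(T)$ and $\beta=P_e(T)/\lambda_b(T)$. Then $\Ex\log\alpha=I(T;b\mid a)$ and $\Ex[1/\alpha]\le1$. By Jensen's inequality,
\[
\Ex\log(1+\alpha)=\Ex\log\alpha+\Ex\log(1+1/\alpha)\le I(T;b\mid a)+1.
\]
Likewise $\Ex\log(1+\beta)\le I(T;a\mid b)+1$.

Given $e$ and $T$, draw labels from $\mu_{T\cup\{a,b\}}$. Let $Y$ indicate that they satisfy $e$. Let $\gamma$ be the conditional probability of the drawn value of $X_b$ given the drawn value of $X_T$, so that $\Ex\log(1/\gamma)=\Ex\,\cH(b\mid T)$. For fixed $e$ and $t$,
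\[
c_{e,t}=\Ex_{X_t}\sum_\sigma\Pr[\pi_e(X_a)=\sigma\mid X_t]\Pr[X_b=\sigma\mid X_t]\ \ge\ \Ex[Y\gamma\mid e,\,T=t],
\]
since $Y=1$ and $X_b=\sigma$ together imply $\pi_e(X_a)=\sigma$. Therefore
\[
\val(\lambda)\ge\Ex\big[Y\gamma\min\{1/\alpha,1/\beta\}\big]\ge\Ex[Y2^{-Z}],
\quad\text{where } Z=\log\frac{(1+\alpha)(1+\beta)}{\gamma}.
\]
Here $Z\ge0$, $\Ex Z\le\cost(T)+2$ and $\Pr[Y=1]\ge1-\eta$. Thus $\Ex[Z\mid Y=1]\le(\cost(T)+2)/(1-\eta)$. Apply Jensen's inequality conditionally on $Y=1$, and take the infimum over $T$. \qed
\end{proof}

For the rest of this section the game is satisfiable. Then \eqref{e:proj} holds, and the algorithm satisfies at least a $2^{-r}/8$ fraction of the edges.

\subsubsection{Look at Two Consecutive Edges.}
A \emph{seed of size $\ell$}, where $\ell\le L-2$, assigns to each vertex of $A$ a distribution on sets of at most $\ell$ vertices. We use the same letter $T$ for the seed and for a set drawn from its distribution at $a$. Thus $T-a-b-a'$ is a Markov chain. Define four nonnegative numbers:
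\begin{align*}
u(T)&=I(T;a), & h(T)&=\Ex\,\cH(b\mid T),\\
p(T)&=I(T;a'), & d(T)&=\Ex\,\cH(a\mid T\cup b).
\end{align*}
Informally, the cluster of $T$ occupies a $2^{-u}$ fraction of $A$, and a $2^{-p}$ fraction after two steps of a random walk. A vertex $b$ next to the cluster has $2^h$ plausible labels, and each of them leaves $2^d$ plausible labels for $a$. By the chain rule and \eqref{e:proj},
\begin{equation}\label{e:hd}
h(T)+d(T)=\Ex\,\cH(a\mid T).
\end{equation}

\begin{lemma}\label{l:two}
Every seed $T$ satisfies
\begin{align}
r&\le I(T;b)-p(T)+h(T),\label{e:second}\\
2r&\le u(T)-p(T)+2h(T).\label{e:both}
\end{align}
\end{lemma}

\begin{proof}
Use $T$ as a hint for the uniform edge $(a',b)$. We have $I(T;a'\mid b)=0$, and \eqref{e:markov} gives $I(T;b\mid a')=I(T;b)-p(T)$. This proves \eqref{e:second}. As a hint for $(a,b)$, the same set has cost $u(T)-I(T;b)+h(T)$. Adding the two costs gives \eqref{e:both}. \qed
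\end{proof}

Two seeds will be our building blocks. The empty seed $\emptyset$ has $u=p=0$ and $h+d=\kappa$. The seed $\id$, which outputs $\{a\}$ at $a$, has $u=\nu$, $p=w$ and $h=0$. For these seeds, \eqref{e:both} says that
\begin{equation}\label{e:basic}
r\le h(\emptyset),\qquad 2r\le\nu-w.
\end{equation}

\subsubsection{Ask a Neighbor.}
Let $U$ and $S$ be seeds whose sizes add up to at most $L-2$. The seed $U\oplus S$ acts at $a$ as follows. It draws $U$ at $a$, takes two independent random steps $a\to b\to a'$, draws $S$ at $a'$, and outputs $U\cup S$.

\begin{lemma}\label{l:compose}
The following inequalities hold:
\begin{align}
u(U\oplus S)&\le u(U)+p(S),\label{e:c1}\\
u(U\oplus\id)&\le u(U)+w-p(U),\label{e:c2}\\
h(U\oplus S)+d(U\oplus S)&\le d(U)+h(S).\label{e:c3}
\end{align}
\end{lemma}

\begin{proof}
The construction gives a Markov chain $U-a-b-a'-S$. Since the path is reversible, $I(S;a)=p(S)$ and $\Ex\,\cH(b\mid S)=h(S)$. By data processing, the chain rule and \eqref{e:markov},
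\[
u(U\oplus S)\le I(U,S;a)=u(U)+I(S;a\mid U)=u(U)+p(S)-I(S;U).
\]
This gives \eqref{e:c1}. If $S=\id$, then $p(S)=w$ and $I(S;U)=I(a';U)=p(U)$, which gives \eqref{e:c2}. Finally, by \eqref{e:hd} the left side of \eqref{e:c3} is $\Ex\,\cH(a\mid U\cup S)$. By \eqref{e:tri}, this is at most $\Ex\,\cH(b\mid S)+\Ex\,\cH(a\mid U\cup b)$. \qed
\end{proof}

These lemmas are already enough to improve on~\cite{CMMV}.

\begin{proposition}\label{p:warm}
For $L=4$, we have $r\le\frac29\log(|A||\Sigma_A|)$.
\end{proposition}

\begin{proof}
Let $U_1=\emptyset\oplus\id$ and $U_2=U_1\oplus\id$. By \eqref{e:c1}, $u(U_1)\le w$ and $u(U_2)\le2w$. So \eqref{e:both} gives $h(U_1)\ge r-w/2$ and $h(U_2)\ge r-w$. Using \eqref{e:c3} twice, and then \eqref{e:basic},
\[
\kappa\ge h(\emptyset)+h(U_1)+\tfrac12h(U_2)\ge\tfrac52r-w\ge\tfrac92r-\nu.
\]
Since $\nu+\kappa\le\log(|A||\Sigma_A|)$, the claim follows. \qed
\end{proof}

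This argument ignores $p$, and there is something to gain whatever its value. If $p(U)$ is large, then by \eqref{e:c2} it is cheap to add $\id$ to $U$. If $p(U)$ is small, then by \eqref{e:c1} it is cheap to add $U$ to other seeds in place of $\id$. The proof of Theorem~\ref{t:main} balances these two possibilities.

\subsubsection{Walk Inside a Cluster.}
The last inequality improves on \eqref{e:both} when $d(T)$ is small. Its proof is an entropy version of region growing.

\begin{lemma}\label{l:walk}
Every seed $T$ of size at most $L-3$ satisfies
\[
2r\le0.9\,u(T)-p(T)+0.1\,\nu+h(T)+2d(T).
\]
\end{lemma}

\begin{proof}
Draw $T$, and consider the law of the edge $(a,b)$ conditioned on $T$. Run the stationary random walk $a_0,b_1,a_1,\dots,b_5,a_5$ with these edge weights. Each of the triples $(T,a_{i-1},b_i)$ and $(T,a_i,b_i)$ has the law of $(T,a,b)$. In particular, all ten edges of the walk are uniform, and $T^*=T\cup a_0$ is a hint for each of them.

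Put $x=I(T;a\mid b)=u(T)-I(T;b)$, and recall that $I(T;b\mid a)=0$. Conditioned on $T$, the walk is a Markov chain. By the chain rule and \eqref{e:markov}, the two information terms in the cost of $T^*$ add up to at most
\begin{align*}
&x+I(a_0;a_{i-1}\mid T)-I(a_0;b_i\mid T)&&\text{for the edge }(a_{i-1},b_i),\\
&x+I(a_0;b_i\mid T)-I(a_0;a_i\mid T)&&\text{for the edge }(a_i,b_i).
\end{align*}
The sum over the ten edges telescopes to at most $10x+H(a_0\mid T)=10x+\nu-u(T)$.

For the label terms, \eqref{e:proj} and \eqref{e:tri} give $\cH(b_1\mid T^*)=0$ and
\[
\cH(b_{i+1}\mid T^*)\le\cH(a_i\mid T^*)\le\cH(b_i\mid T^*)+\cH(a_i\mid T\cup b_i).
\]
Each of these two steps involves at most $|T|+3\le L$ vertices. Hence $\Ex\,\cH(b_i\mid T^*)\le(i-1)d(T)$, and the ten label terms add up to at most $20d(T)$.

Each of the ten costs is at least $r$, so
\[
r\le u(T)-I(T;b)+0.1\,(\nu-u(T))+2d(T).
\]
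Adding \eqref{e:second} completes the proof. \qed
\end{proof}

\subsection*{Proof of Theorem~\ref{t:main}}

\begin{proof}
Let $\ell_0=0$ and $\ell_{i+1}=2\ell_i+2$, and take $L=\ell_{1600}+3$. For $0\le i\le1600$ and $c>0$, define
\[
Q_i(c)=\min\{h(S)+c\,p(S): S\text{ is a seed of size }\ell_i\}.
\]
The minimum is attained, because the seeds form a compact set on which $h$ and $p$ are continuous. Put $\Phi_i=Q_i(1.17)+Q_i(0.75)$. Then $\Phi_i\ge0$ and $\Phi_0=2h(\emptyset)\le2\kappa$. We claim that, for $0\le i<1600$,
\begin{equation}\label{e:key}
5.34\,r\le\nu+\kappa+\Phi_i-\Phi_{i+1}.
\end{equation}
Averaging \eqref{e:key} over $i$ gives
\[
r\le\frac{1+1/800}{5.34}\,(\nu+\kappa)=\frac3{16}(\nu+\kappa)\le\frac3{16}\log(|A||\Sigma_A|).
\]
The theorem then follows from Lemmas~\ref{l:round} and~\ref{l:cost}.

To prove \eqref{e:key}, let $S_1$ attain $Q_i(1.17)$ and let $S_2$ attain $Q_i(0.75)$. Form the seeds
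\[
U_1=\emptyset\oplus S_1,\qquad U_2=U_1\oplus S_2,\qquad U_3=U_2\oplus\id,\qquad U_4=U_3\oplus\id.
\]
All four are seeds of size $\ell_{i+1}\le L-3$. Write $u_j,p_j,h_j,d_j$ for the parameters of $U_j$, and put $P_1=p(S_1)$ and $P_2=p(S_2)$.

First consider the labels. We have $r+d(\emptyset)\le\kappa$ by \eqref{e:basic}. From \eqref{e:c3},
\begin{align*}
h_1+d_1&\le d(\emptyset)+h(S_1), & h_3+d_3&\le d_2,\\
h_2+d_2&\le d_1+h(S_2), & h_4+d_4&\le d_3.
\end{align*}
The sum of these five inequalities is
\begin{equation}\label{e:labels}
r\le\kappa+h(S_1)+h(S_2)-h_1-h_2-h_3-h_4-d_4.
\end{equation}

Next consider the vertices. From \eqref{e:c1} and \eqref{e:c2},
\begin{align*}
u_1&\le P_1, & u_3&\le P_1+P_2+w-p_2,\\
u_2&\le P_1+P_2, & u_4&\le P_1+P_2+2w-p_2-p_3.
\end{align*}
Apply \eqref{e:both} to $U_1,U_2,U_3$ and Lemma~\ref{l:walk} to $U_4$, and recall \eqref{e:basic}. We get five inequalities, listed here with the weights we give them:
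\[
\begin{array}{l@{\qquad}l}
0.42 & 2r\le P_1-p_1+2h_1,\\
0.18 & 2r\le P_1+P_2-p_2+2h_2,\\
0.183& 2r\le P_1+P_2+w-p_2-p_3+2h_3,\\
0.43 & 2r\le0.9\,(P_1+P_2+2w-p_2-p_3)-p_4+0.1\,\nu+h_4+2d_4,\\
0.957& 2r\le\nu-w.
\end{array}
\]
Add their weighted sum to \eqref{e:labels}. The weights total $2.17$, so the left side is $5.34\,r$. On the right side, $w$ cancels, $\nu$ has coefficient $1$, and $d_4$ has coefficient $-0.14$ and can be dropped. What remains is
\[
5.34\,r\le\nu+\kappa+\big(h(S_1)+1.17P_1\big)+\big(h(S_2)+0.75P_2\big)-R=\nu+\kappa+\Phi_i-R,
\]
where
\begin{align*}
R={}&(0.16h_1+0.42p_1)+(0.64h_2+0.75p_2)\\
&+(0.634h_3+0.57p_3)+(0.57h_4+0.43p_4).
\end{align*}
All the $h_j$ and $p_j$ are nonnegative, so comparing coefficients gives
\begin{align*}
R\ge{}&0.16\,(h_1+1.17p_1)+0.64\,(h_2+1.17p_2)+0.2\,(h_3+1.17p_3)\\
&+0.43\,(h_3+0.75p_3)+0.57\,(h_4+0.75p_4).
\end{align*}
Each $U_j$ is a candidate in the minimum that defines $Q_{i+1}$. The first line is therefore at least $Q_{i+1}(1.17)$, and the second is at least $Q_{i+1}(0.75)$. Thus $R\ge\Phi_{i+1}$, which proves \eqref{e:key}. \qed
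\end{proof}

\section{Nearly Satisfiable Projection Games}

We now prove Theorem~\ref{t:near} by following the error that appears when \eqref{e:proj} fails.

\begin{proof}
The solution of Step 1 has value at least $1-\eta$. By Fano's inequality, $\tau:=\Ex\,\cH(b\mid a)$ is at most $1+\eta\log k$. Lemmas~\ref{l:round} and~\ref{l:cost} and inequalities \eqref{e:second}, \eqref{e:both}, \eqref{e:c1} and \eqref{e:c2} do not use \eqref{e:proj}. The other steps change as follows.
\begin{itemize}
\item Identity \eqref{e:hd} is replaced by $h(T)+d(T)\le\Ex\,\cH(a\mid T)+\tau$. Hence $h(\emptyset)+d(\emptyset)\le\kappa+\tau$, and the right side of \eqref{e:c3} grows by $\tau$. Also $h(\id)=\tau$. In total, the right side of \eqref{e:labels} grows by $\tau+4\tau+2\tau=7\tau$.
\item The second inequality of \eqref{e:basic} becomes $2r\le\nu-w+2\tau$.
\item In Lemma~\ref{l:walk}, we have $\Ex\,\cH(b_i\mid T^*)\le(i-1)d(T)+i\tau$. The right side of that lemma grows by $3\tau$.
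\end{itemize}
With the same weights as before, the right side of \eqref{e:key} grows by $(7+2\cdot0.957+3\cdot0.43)\tau\le2\cdot5.34\,\tau$. Since $\Phi_0=2h(\emptyset)\le2\log k$, averaging over $i$ gives
\[
r\le\tfrac3{16}\log N+2\tau\le\big(\tfrac3{16}+2\eta\big)\log N+2.
\]
For $\eta\le1/4$ we have $(\frac3{16}+2\eta)/(1-\eta)\le\frac3{16}+3\eta$. Lemmas~\ref{l:round} and~\ref{l:cost} now give the theorem. \qed
\end{proof}

\section{Satisfiable Instances with Arbitrary Constraints}

Steps 1--4 and Lemma~\ref{l:round} use neither projections nor bipartiteness. To prove Theorem~\ref{t:csp}, we run the same algorithm with $L=102$. In the analysis, the mutual information between the two labels of an edge takes the role of $h$.

\begin{proof}
Let $(v,v')$ be a uniform edge with a uniform orientation, and put $\nu=H(v)$ and $w=I(v;v')$. A seed now assigns a distribution on sets of at most $100$ vertices to every vertex, and $T$ is drawn at $v$. Define
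\begin{align*}
u(T)&=I(T;v), & g(T)&=\Ex\big[\cH(v\mid T)-\cH(v\mid T\cup v')\big],\\
p(T)&=I(T;v'), & d(T)&=\Ex\,\cH(v\mid T\cup v').
\end{align*}
So $g(T)$ is the average mutual information of $X_v$ and $X_{v'}$ given $X_T$. Let $r$ be the infimum of $u(T)-p(T)+g(T)$ over all seeds.

We first show that the optimum in Step 3 is at least $2^{-r-2}$. Fix a seed $T$. For a vertex $z$, let $K_z$ be the law of $T$ given $v=z$, let $K'_z$ be its law given $v'=z$, and put $\lambda_z=(K_z+K'_z)/2$. With $e=(v,v')$ and $\beta=K_v(T)/K'_{v'}(T)$, we have
\[
\val(\lambda)\ge\tfrac12\,\Ex\big[c_{e,T}/(1+\beta)\big].
\]
As in Lemma~\ref{l:cost}, $\Ex\log(1+\beta)\le I(T;v\mid v')+1=u(T)-p(T)+1$. For fixed $e$ and $t$, every label pair in the support of the solution satisfies $e$. Therefore
\[
c_{e,t}\ge\Ex\left[\frac{\Pr[X_v\mid X_t]\,\Pr[X_{v'}\mid X_t]}{\Pr[X_v,X_{v'}\mid X_t]}\right],
\]
where the probabilities are evaluated at labels drawn from $\mu_{t\cup\{v,v'\}}$. Jensen's inequality gives $\Ex\log c_{e,T}\ge-g(T)$, and then $\val(\lambda)\ge2^{-(u(T)-p(T)+g(T))-2}$. By Lemma~\ref{l:round}, it remains to prove that $r\le0.3\log N$.

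The seed $\{v\}$ gives $r\le\nu-w$. The empty seed gives $r+d(\emptyset)\le g(\emptyset)+d(\emptyset)\le\log k$. For $0\le i\le50$, let $Q_i$ be the minimum of $g(S)+1.4\,p(S)$ over seeds of size $2i$. Then $0\le Q_i\le\log k$.

Fix $i<50$, let $S$ attain $Q_i$, and put $P=p(S)$. Let $U_1$ be the seed that draws $S$ at a random neighbor of $v$. Obtain $U_2$ from $U_1$, and $U_3$ from $U_2$, by adding a fresh random neighbor of $v$. All three are seeds of size $2i+2$, and we index their parameters by $1,2,3$.

By reversibility, $u_1=P$. If $S$ is drawn at $v'$, then the symmetry of mutual information gives
\[
g_1+d_1=\Ex\,\cH(v\mid S)=g(S)+\Ex\,\cH(v\mid S\cup v')\le g(S)+d(\emptyset).
\]
For $j=1,2$, we have $g_{j+1}+d_{j+1}=d_j$ by definition, and $u_{j+1}\le u_j+w-p_j$ by the calculation that gave \eqref{e:c2}. We obtain five inequalities, again listed with weights:
\[
\begin{array}{l@{\qquad}l}
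1 & r\le\log k+g(S)-g_1-g_2-g_3,\\
0.65& r\le P-p_1+g_1,\\
0.5 & r\le P+w-p_1-p_2+g_2,\\
0.25& r\le P+2w-p_1-p_2-p_3+g_3,\\
1 & r\le\nu-w.
\end{array}
\]
Since $\nu+\log k\le\log N$, their weighted sum gives
\[
3.4\,r\le\log N+Q_i-(0.35g_1+1.4p_1)-(0.5g_2+0.75p_2)-(0.75g_3+0.25p_3).
\]
The three brackets are at least $0.35\,Q_{i+1}$, $0.5\,Q_{i+1}$ and $0.15\,Q_{i+1}$, respectively. Hence $3.4\,r\le\log N+Q_i-Q_{i+1}$. Averaging over $0\le i<50$ gives $3.4\,r\le1.02\log N$, that is, $r\le0.3\log N$. \qed
\end{proof}

\end{document}
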